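\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}

\begin{document}
\title[The optimal range of Lieb--Thirring type inequalities]{The optimal range of Lieb--Thirring type inequalities for non-selfadjoint Schr\"odinger operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For complex $V\in L^{\gamma+d/2}(\R^d)$ with $\gamma\geq 1/2$ we prove that the eigenvalues of $-\Delta+V$ satisfy $\sum\dist(\lm,[0,\infty))^{2\gamma}\leq C(\int|V|^{\gamma+d/2})^2$, and that the power $2\gamma$ cannot be lowered. More generally, for $\gamma>1/2$ and every dimension we find all scale-invariant Lieb--Thirring type inequalities with power weights, endpoints included. We also determine the exact summability exponent with which eigenvalues can approach the essential spectrum, and show that generic potentials attain it.
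\end{abstract}

\maketitle

\section{Introduction}
We study the set $\sigma_d(-\Delta+V)$ of eigenvalues in $\C\setminus[0,\infty)$ of a Schr\"odinger operator in $L^2(\R^d)$, counted with algebraic multiplicity. The potential belongs to $L^p(\R^d)$, where throughout
\[
p=\gamma+d/2,\qquad \gamma\geq 1/2\ \text{ if } d=1,\qquad \gamma>0\ \text{ if } d\geq 2.
\]
For real $V$, the Lieb--Thirring inequality \cite{LT,Weidl} bounds $\sum|\lm|^\gamma$ by a multiple of $\|V\|_{L^p}^p$. For complex $V$ and $\gamma\leq 1/2$ this bound survives for a single eigenvalue \cite{AAD,F1}. For $\gamma>1/2$ it does not, and eigenvalues may accumulate at every point of $[0,\infty)$, see \cite{B17,BC}. This raises two questions: what replaces the Lieb--Thirring inequality, and how slowly can eigenvalues approach $[0,\infty)$?

Write $\delta(z)=\dist(z,[0,\infty))$. The scale-invariant candidates with power weights are
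\begin{equation}\label{eq:main}
\sum_{\lm\in\sigma_d(-\Delta+V)}|\lm|^{\alpha}\Big(\frac{\delta(\lm)}{|\lm|}\Big)^{\beta}\leq C\Big(\int_{\R^d}|V|^{p}\,\rd x\Big)^{\alpha/\gamma},
\end{equation}
with $\alpha>0$, $\beta\in\R$ and $C$ independent of $V$. Starting from the work of Frank, Laptev, Lieb and Seiringer \cite{FLLS}, Demuth, Hansmann and Katriel \cite{DHK} obtained \eqref{eq:main} for $\alpha=\gamma\geq1$ and $\beta>p$. The endpoint $(\alpha,\beta)=(\gamma,p)$, proposed in \cite{DHK2}, is false, by \cite{BS} for $d=1$ and by \cite{BPS} for $d\geq2$. B\"ogli \cite{B23} found a corrected weight at this endpoint, which is optimal by \cite{B23,BP}.

All these inequalities contain at least the $p$-th power of $\delta(\lm)$. Smaller powers become available when $\alpha>\gamma$. For $d\geq2$ and $\gamma\leq1/2$, Frank and Sabin \cite[Theorem 16]{FS} proved \eqref{eq:main} for
\begin{equation}\label{eq:FS}
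\beta=1,\qquad \alpha>\max\{1/2,\alpha_*\},\qquad\text{where }\ \alpha_*:=\frac{(d-1)\gamma}{d/2-\gamma},
\end{equation}
and also for $\alpha=1/2$ if $\alpha_*<1/2$. Frank \cite{F3} bounded $\sum\delta(\lm)^{r}$ over the eigenvalues in a disc for $r>2\gamma>1$ and, using a theorem of Hansmann \cite{H}, for $r=p$. Outside the disc his sums carry a negative power of $|\lm|$. For $d=p=1$ he obtained $\sum\delta(\lm)\leq C\|V\|_{L^1}^2$, whose exponents are optimal by Cuenin \cite{C}; see \cite{GS} for the half-line. To our knowledge, the optimality of the exponents of Frank--Sabin and Frank has remained open for $d\geq2$. Cuenin and Frank \cite[Question 3]{CF} asked whether these bounds are sharp and whether the region of validity of \eqref{eq:main} can be enlarged.

In Theorems \ref{thm1} and \ref{thm2} we show that, for $\alpha>1/2$, the inequality \eqref{eq:main} holds if and only if
\begin{equation}\label{eq:range}
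\begin{gathered}
\alpha\geq\gamma,\qquad (\alpha,\beta)\neq(\gamma,p),\\
\beta\geq\max\Big\{1,\ \alpha+\Big(1-\frac{\alpha}{2\gamma}\Big),\ \alpha+d\Big(1-\frac{\alpha}{2\gamma}\Big)\Big\}.
\end{gathered}
\end{equation}
These conditions are necessary for all $\alpha>0$, so the classification is complete when $\gamma>1/2$. The corner $\alpha=\beta=2\gamma$ of the region gives an inequality with neither a weight nor a truncation:
\begin{equation}\label{eq:corner}
\sum_{\lm\in\sigma_d(-\Delta+V)}\dist(\lm,[0,\infty))^{2\gamma}\leq C_{d,\gamma}\Big(\int_{\R^d}|V|^{\gamma+d/2}\,\rd x\Big)^{2},\qquad \gamma\geq\frac12.
\end{equation}
Thus, in passing from real to complex potentials, the $\ell^\gamma$-norm of $(\delta(\lm))$ has to be replaced by exactly the $\ell^{2\gamma}$-norm. In Theorem \ref{thm3} we answer the second question. The smallest $r$ such that $(\delta(\lm))\in\ell^r$ along every bounded sequence of eigenvalues, for every $V\in L^p(\R^d)$, is
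\begin{equation}\label{eq:rstar}
r_*=\begin{cases}1,& p\leq (d+1)/2,\\ 2p-d,& (d+1)/2\leq p\leq d,\\ p,& p\geq d.\end{cases}
\end{equation}
Section \ref{sec:ex} contains the examples behind the lower bounds.

Like \cite{DHK,FS,F3}, we identify eigenvalues with zeros of a determinant. We then average over a complex coupling constant, as in Cartan's identity from Nevanlinna theory, and undo the average by subharmonicity. Subharmonic dependence on a parameter was used for the spectral radius in \cite{Ves} and for resonances in \cite{Chr}. What remains is to count singular values of the Birman--Schwinger operator, integrated over the energy. Our estimate for this count is related to the Strichartz inequalities for orthonormal functions \cite{FLeLS,FS}, and its proof uses a decomposition in the spirit of \cite{KT}. We mention that radial potentials with $p<d$ obey better bounds \cite{CK}, so they cannot produce the middle line of \eqref{eq:rstar} at positive energies. Our examples for that line are supported on long boxes.

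\section{Optimal Lieb--Thirring type inequalities}

We first prove the inequalities, then their optimality, and finally the accumulation rate.

\begin{theorem}\label{thm1}
Let $\alpha>1/2$ and $\beta$ satisfy \eqref{eq:range}. Then there is $C=C_{d,\gamma,\alpha,\beta}$ such that \eqref{eq:main} holds for all $V\in L^p(\R^d)$. In particular, \eqref{eq:corner} holds.
\end{theorem}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on the dimension and the exponents, and $a\asymp b$ if $a\lesssim b\lesssim a$. The norm of the Schatten class $\mathfrak S^q$ is $\|\cdot\|_q$. For $z\notin[0,\infty)$ put
\[
R(z)=(-\Delta-z)^{-1},\qquad W=|V|^{1/2},\qquad K_V(z)=WR(z)W,
\]
and let $\nu_V(z)$ be the number of singular values of $K_V(z)$ that exceed $1$. We use Ky Fan's inequalities for singular values of sums and products without comment, as well as the following three facts.

By H\"older's inequality and the Kato--Seiler--Simon inequality \cite[Theorem 4.1]{Simon}, for $q\geq1$ with $q>d/2$,
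\begin{equation}\label{eq:KSS}
\begin{aligned}
\|K_V(z)\|_q^q\leq\big\|W|R(z)|^{1/2}\big\|_{2q}^{2q}&\lesssim\|V\|_{L^q}^q\int_{\R^d}\frac{\rd\xi}{||\xi|^2-z|^{q}}\\
&\lesssim\|V\|_{L^q}^q\,\delta(z)^{1-q}|z|^{d/2-1}.
\end{aligned}
\end{equation}
If $q=d=1$, the last step is claimed only for $\re z\leq0$. Next, by \cite{AAD,KRS,F1},
\begin{equation}\label{eq:KRS}
\|K_V(z)\|^p\lesssim|z|^{-\gamma}\|V\|_{L^p}^p\qquad\text{if }\gamma\leq1/2.
\end{equation}
Finally, fix an integer $n\geq\max\{p,2\}$. The eigenvalues of $-\Delta+V$ are the zeros, with multiplicity, of $D_V(z)=\det_n(1+(\operatorname{sgn}V)K_V(z))$, see \cite[Sections 3 and 4]{F3}. By \eqref{eq:KSS}, $D_V$ depends continuously on $V\in L^p$, locally uniformly in $z$. By Hurwitz's theorem, the sum of a continuous non-negative function over the eigenvalues in an open set is therefore lower semicontinuous on $L^p$. So in Theorem \ref{thm1} we may assume that $V$ is \emph{simple}, by which we mean that it has compact support and takes finitely many values.

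The next proposition is our substitute for the counting form of the Birman--Schwinger principle. The curve $\Gamma_h=\{z:\delta(z)=h\}$ consists of two half-lines and a semicircle, and $\rd A$ is the area element.

\begin{prop}\label{prop:BS}
Let $V$ be simple, $\alpha>1/2$ and $\sigma=\beta-\alpha$. Put $I(h)=\int_{\Gamma_h}|z|^{-\sigma}\nu_V(z)\,|\rd z|$ and
\[
J(V)=\begin{cases}\int_0^\infty h^{\beta-2}I(h)\,\rd h,&\text{if }\beta>1,\\[3pt]
\sup_{h>0}I(h)+\int_{\re z<0}|z|^{\alpha-2}\nu_V(z)\,\rd A,&\text{if }\beta=1,\ \alpha\leq1.\end{cases}
\]
In both cases the left hand side of \eqref{eq:main} is $\lesssim\int_{1/2}^\infty J(V/s)\,s^{-1}\rd s$.
\end{prop}

\begin{proof}
Let $S_\psi(g)=\sum_{\lm\in\sigma_d(-\Delta+gV)}\psi(\lm)$, and let $\langle\cdot\rangle$ denote the mean over $|g|=2$. By \eqref{eq:KRS} with $\gamma=1/2$, there is a disc outside which $\|K_V(z)\|<1/3$. It contains all eigenvalues for $|g|<3$. We have to estimate $S_w(1)$, where $w(z)=|z|^{-\sigma}\delta(z)^\beta$.

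\emph{Step 1: $S_w(1)\lesssim\langle S_w\rangle$.}
We first compare $w$ with a subharmonic function. Write $z=-|z|\e^{\I\vartheta}$ with $|\vartheta|\leq\pi$, and $\tau=\pi-|\vartheta|$, so that $\delta(z)\asymp|z|\tau$. For $0\leq b\leq b_0:=\min\{\alpha,1\}-1/2$ let
\[
\phi_b(z)=|z|^\alpha\big(\cos((\tfrac12+b)\vartheta)\big)_+\asymp|z|^\alpha(\tau/2-b|\vartheta|)_+.
\]
This function is continuous and non-negative, and where it is positive we have $\Delta\phi_b=(\alpha^2-(\frac12+b)^2)|z|^{-2}\phi_b\geq0$. Hence it is subharmonic on $\C$. Put $\phi=\phi_0$ if $\beta=1$ and $\phi=\int_0^{b_0}\phi_b\,b^{\beta-2}\,\rd b$ if $\beta>1$. Then $\phi$ is continuous and subharmonic, and $\phi\asymp|z|^\alpha\tau^\beta\asymp w$.

Let $\psi=(\phi-\eps)_+$ with $\eps>0$. For $|g|<3$, only eigenvalues in a fixed compact subset of $\C\setminus[0,\infty)$ contribute to $S_\psi(g)$. By the Weierstrass preparation theorem for $D_{gV}(z)$, they depend continuously on $g$, and locally holomorphically outside a discrete set. So $S_\psi$ is continuous and is subharmonic outside a discrete set, hence everywhere in $|g|<3$. As $S_\psi\geq0$, the Poisson inequality gives $S_\psi(1)\leq3\langle S_\psi\rangle$. Now let $\eps\to0$.

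\emph{Step 2: computation of the mean.}
Let $\mu_j(z)$ be the eigenvalues of $(\operatorname{sgn}V)K_V(z)$. Jensen's formula in $g$ and Weyl's inequality between eigenvalues and singular values give
\begin{equation}\label{eq:u}
u(z):=\langle\log|D_{gV}(z)|\rangle=\sum_j\log_+(2|\mu_j(z)|)\leq\int_{1/2}^\infty\nu_{V/s}(z)\,\frac{\rd s}{s}.
\end{equation}
In particular $u$ is continuous and non-negative on $\C\setminus[0,\infty)$, and vanishes for large $|z|$. Since $(2\pi)^{-1}\Delta\log|D_{gV}|$ is the counting measure of the eigenvalues,
\begin{equation}\label{eq:mean}
2\pi\langle S_\psi\rangle=\int u\,\Delta\psi
\end{equation}
for $\psi\in C_c^\infty(\C\setminus[0,\infty))$. Cutting off outside a large disc and mollifying, we extend \eqref{eq:mean} to all continuous $\psi$ whose support misses $[0,\infty)$ and whose Laplacian is a locally finite measure.

We take $\psi_h=|z|^{-\sigma}(\delta-h)_+$. On $\C\setminus[0,\infty)$ we have $|\nabla\delta|=1$, $z\cdot\nabla\delta=\delta$ and $\Delta\delta=|z|^{-1}\chi_{\re z<0}$. So $\Delta\psi_h$ is the sum of the measure $|z|^{-\sigma}|\rd z|$ on $\Gamma_h$ and the function
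\[
\chi_{\delta>h}\Big(|z|^{-\sigma-1}\chi_{\re z<0}+|z|^{-\sigma-2}\big[\sigma^2(\delta-h)-2\sigma\delta\big]\Big)\lesssim\chi_{\delta>h}\,|z|^{-\sigma}\delta^{-1}.
\]
If $\beta>1$, then $w=\beta(\beta-1)\int_0^\infty\psi_hh^{\beta-2}\,\rd h$, and \eqref{eq:mean} and the coarea formula yield
$\langle S_w\rangle\lesssim\int_0^\infty h^{\beta-2}\int_{\Gamma_h}|z|^{-\sigma}u\,|\rd z|\,\rd h$.
If $\beta=1$ and $\alpha\leq1$, then $0\leq\sigma<1/2$ and the square bracket is non-positive. We drop it and let $h\to0$, so that $\psi_h\nearrow w$. In both cases \eqref{eq:u} finishes the proof.
\end{proof}

The main estimate is the following. In the case $\sigma_0=0$, the fixed-energy Schatten bound of \cite{FS} gives $\nu_V(z)\lesssim|z|^{-1}\|V\|_{L^{p_0}}^{2p_0}$, which just fails to be integrable.

\begin{prop}\label{prop:key}
Let $0\leq\sigma_0<1/2$, $\theta_0=2-2\sigma_0/d$, $\gamma_0=(1-\sigma_0)/\theta_0$ and $p_0=\gamma_0+d/2$. Then, for simple $V$ and uniformly in $h\neq0$,
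\[
\int_\R\nu_V(E+\I h)\,|E|^{-\sigma_0}\,\rd E\lesssim\Big(\int_{\R^d}|V|^{p_0}\,\rd x\Big)^{\theta_0}.
\]
If $d=1$, then moreover $\nu_V(z)\leq|z|^{-1/2}\|V\|_{L^1}$.
\end{prop}

\begin{proof}
In this proof we omit the index $0$. Note that $p\theta=d+1-2\sigma$.

Let $d=1$, so that $p=1$. The kernel of $R(z)$ is $\frac{\I}{2k}\e^{\I k|x-y|}$, where $k^2=z$ and $\im k>0$. Divide $\R$ into $N=\lceil\|V\|_{L^1}/(2|k|)\rceil$ intervals, on each of which $\int|V|\leq2|k|$. The diagonal blocks of $K_V(z)$ have norm at most $1$, and the rest has rank at most $2N-2$. This proves the pointwise bound. Since $\nu_V$ is an integer, it vanishes for $|z|>\|V\|_{L^1}^2$, and the integral bound follows.

Let $d\geq2$. Taking adjoints, we may assume $h>0$. Since $\nu_V$ increases with $|V|$, we may also assume that $V=\sum_j2^j\chi_{\Omega_j}$, a finite sum with disjoint bounded sets $\Omega_j$. Write $z=E+\I h$ and $\rd\mu=|E|^{-\sigma}\rd E$. We split
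\[
R(z)=\I\int_0^\infty\e^{\I tz}\e^{\I t\Delta}\,\rd t=R'_T+R''_T
\]
into the integrals over $(0,T)$ and $(T,\infty)$, at a time that depends on the height of $V$ at both ends. Namely, with $T_{jl}=2^{-(j+l)/2}$, we have $K_V(z)=K'+K''$, where
\[
K'=\sum_{j,l}B_{jl},\qquad B_{jl}=T_{jl}^{-1}\chi_{\Omega_j}R'_{T_{jl}}\chi_{\Omega_l},\qquad K''=\sum_{j,l}T_{jl}^{-1}\chi_{\Omega_j}R''_{T_{jl}}\chi_{\Omega_l}.
\]
Let $q=d+2$. Then $\nu_V(z)\leq4\|K''\|_2^2+4^q\|K'\|_{2q}^{2q}$.

\emph{Long times.}
The times in $(T,2T)$ contribute to the kernel of $R(z)$ the term
\[
k_T(E,\rho)=\I\int_T^{2T}\e^{\I(tE+\rho^2/(4t))}\e^{-th}(4\pi\I t)^{-d/2}\,\rd t,\qquad\rho=|x-y|.
\]
Plancherel's theorem gives $\int|k_T|^2\,\rd E\lesssim T^{1-d}$. Van der Corput's second derivative test gives $|k_T|^2\lesssim T^{3-d}\rho^{-2}$. Using the first bound for $|E|>\rho^2/T^2$ and the second for the remaining $E$, we get
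\[
\int|k_T|^2\,\rd\mu\lesssim\rho^{-2\sigma}T^{1-d+2\sigma}.
\]
Since $1-d+2\sigma<0$, the kernel $\sum_{n\geq0}k_{2^nT}$ of $R''_T$ obeys the same bound. Therefore
\[
\int\|K''\|_2^2\,\rd\mu\lesssim\iint\frac{V(x)^{p\theta/2}V(y)^{p\theta/2}}{|x-y|^{2\sigma}}\,\rd x\,\rd y\lesssim\Big(\int V^p\Big)^\theta.
\]
The last step is the Hardy--Littlewood--Sobolev inequality in $L^{2/\theta}$, which applies because $\theta+2\sigma/d=2$. For $\sigma=0$ it is an identity.

\emph{A single level set.}
We claim that, for bounded $\Omega$ and $\eta>0$,
\begin{equation}\label{eq:level}
\int\|\eta\,\chi_\Omega R(E+\I\eta)\chi_\Omega\|_q^q\,\rd\mu\lesssim(\eta^p|\Omega|)^\theta.
\end{equation}
By scaling we may take $\eta=1$. Denote the integrand by $f(E)$. The operator $\chi_\Omega\e^{\I t\Delta}\chi_\Omega$ is a contraction, so
\[
\|\chi_\Omega\e^{\I t\Delta}\chi_\Omega\|_q^q\leq\|\chi_\Omega\e^{\I t\Delta}\chi_\Omega\|_2^2=(4\pi t)^{-d}|\Omega|^2.
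\]
The Fourier transform maps $L^{q'}(\R;\mathfrak S^q)$ to $L^q(\R;\mathfrak S^q)$, by interpolation between the cases $q=2$ and $q=\infty$. Since $dq'/q=d/(d+1)<1$, the function $\e^{-t}t^{-d/q}$ lies in $L^{q'}(0,\infty)\cap L^1(0,\infty)$. Hence $\int f\,\rd E\lesssim|\Omega|^2$ and $\sup f\lesssim|\Omega|^2$, which proves \eqref{eq:level} for $|\Omega|\leq1$. If $|\Omega|>1$, we use the integral bound for $|E|>|\Omega|^{2/d}$. For the remaining $E$ we use $f(E)\lesssim|\Omega|(1+|E|)^{d/2-1}$, which follows from \eqref{eq:KSS}. Both parts are $\lesssim|\Omega|^{2-2\sigma/d}$, as claimed.

\emph{Short times.}
With $\eta=1/T$, the symbol of $R'_T$ has modulus at most
\[
\min\big\{T,\,2||\xi|^2-E|^{-1}\big\}\leq3\,||\xi|^2-E-\I\eta|^{-1}.
\]
Moreover $|R(E+\I\eta)|^2=\eta^{-1}\im R(E+\I\eta)$. Thus, for $\eta=2^{(j+l)/2}$,
\[
\|B_{jl}\|_{2q}^2\leq9\eta^2\|\chi_{\Omega_j}R(E+\I\eta)\|_{2q}^2\leq9\|\eta\,\chi_{\Omega_j}R(E+\I\eta)\chi_{\Omega_j}\|_q.
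\]
For $l=j-n$ with $n\geq0$, \eqref{eq:level} now gives
\[
\int\|B_{j,j-n}\|_{2q}^{2q}\,\rd\mu\lesssim2^{-np\theta/2}(2^{jp}|\Omega_j|)^\theta.
\]
The same argument applies to $B_{j-n,j}$. For fixed $n\in\Z$, the operators $B_{j,j-n}$ have mutually orthogonal ranges, and so do their adjoints. As $\theta\geq1$,
\[
\int\Big\|\sum_jB_{j,j-n}\Big\|_{2q}^{2q}\rd\mu=\sum_j\int\|B_{j,j-n}\|_{2q}^{2q}\,\rd\mu\lesssim2^{-|n|p\theta/2}\Big(\int V^p\Big)^\theta.
\]
Summing over $n$ by the triangle inequality in $L^{2q}(\rd\mu;\mathfrak S^{2q})$, we obtain the required bound for $K'$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm1}}]
Let $V$ be simple, and put $M=\|V\|_{L^p}^p$, $\sigma=\beta-\alpha$ and $\theta=\alpha/\gamma$. Whenever Proposition \ref{prop:BS} applies, it suffices to prove $J(V)\lesssim M^\theta$. As in \cite{LT}, we discard the part of $V$ that is small compared with $h$ and then integrate over $h$.

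\emph{Step 1: estimates on $\Gamma_h$.}
Let $\sigma_0,\theta_0,\gamma_0,p_0$ be as in Proposition \ref{prop:key}, and set
\[
V_h=4V\chi_{|V|>h/4},\qquad m=m(h)=h^{-\gamma_0}\|V_h\|_{L^{p_0}}^{p_0},\qquad t=|z|/h.
\]
We claim that, for $z\in\Gamma_h$,
\begin{gather}
\nu_V(z)\lesssim m\,t^{d/2-1},\label{eq:A}\\
\int_{\Gamma_h}t^{-\sigma_0}\nu_V(z)\,|\rd z|\lesssim h\,m^{\theta_0},\label{eq:B}\\
\text{if $\sigma_0=0$ and $\nu_V(z)\neq0$, then } t\lesssim m^2.\label{eq:C}
\end{gather}
First we show that $\nu_V\leq5\nu_{V_h}$ on the half-lines. Write $W=W_>+W_<$ with $W_>=|V_h|^{1/2}/2$, which splits $K_V$ into four terms. We have $W_>RW_>=K_{V_h}/4$ and $\|W_<RW_<\|\leq1/4$. The operator $X=W_<RW_>$ satisfies
\[
X^*X\leq\tfrac h4W_>|R|^2W_>=\pm\tfrac1{16}\im K_{V_h},
\]
so it has at most $2\nu_{V_h}$ singular values above $1/4$. The same holds for $W_>RW_<$, and the assertion follows.

Next, $\nu_V$ is at most twice the number of eigenvalues above $1$ of
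\[
|R|^{1/2}|V||R|^{1/2}\leq\tfrac14+\tfrac14|R|^{1/2}|V_h||R|^{1/2}.
\]
So \eqref{eq:A} follows from \eqref{eq:KSS} with $q=p_0$, except on the half-lines for $d=1$. There it follows from $\nu_V\leq5\nu_{V_h}$ and the last claim of Proposition \ref{prop:key}. On the half-lines, \eqref{eq:B} and \eqref{eq:C} follow by applying Proposition \ref{prop:key} and \eqref{eq:KRS} to $V_h$. On the semicircle $t=1$, and they follow from \eqref{eq:A}, since $\nu_V\neq0$ forces $m\gtrsim1$.

\emph{Step 2: integration.}
We deduce that
\begin{equation}\label{eq:I}
I(h)\lesssim h^{1-\sigma}m(h)^\theta
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $\theta=1$ and $\sigma>d/2$;
\item[(b)] $\theta=2-2\sigma/d$ and $\sigma_0\leq\sigma<d/2$;
\item[(c)] $\theta=2-2\sigma$ and $\sigma\leq0=\sigma_0$.
\end{enumerate}
In case (a) we integrate \eqref{eq:A}. In case (b) we use \eqref{eq:A} for $t\leq m^{2/d}$ and \eqref{eq:B} for $t>m^{2/d}$. In case (c) we combine \eqref{eq:B} and \eqref{eq:C}.

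Suppose in addition that $\gamma_0<\gamma$ and $\beta>1$. Then $h^\gamma m(h)\lesssim M$, and $\int_0^\infty h^{\gamma-1}m(h)\,\rd h\lesssim M$ by Fubini's theorem. Since $\theta\geq1$, \eqref{eq:I} yields
\begin{equation}\label{eq:J}
J(V)\lesssim\int_0^\infty\big(h^\gamma m(h)\big)^\theta\,\frac{\rd h}{h}\lesssim M^\theta.
\end{equation}

\emph{Step 3: choice of $\sigma_0$.}
The sum in \eqref{eq:main} is non-increasing in $\beta$. So if $\alpha>\gamma$ we may assume that $\beta$ is the smallest value allowed by \eqref{eq:range}.

If $\gamma>1/2$, take $\sigma_0=0$. Then $\gamma_0=1/2<\gamma$ and $\beta\geq1+\theta(\gamma-1/2)>1$. Case (a), (b) or (c) applies according as $\theta=1$, $1<\theta\leq2$ or $\theta>2$, and \eqref{eq:J} proves the claim.

Let $\gamma\leq1/2$ and $d\geq2$. If $\alpha_*\leq1/2$, the claim is contained in \eqref{eq:FS}. Otherwise $\sigma_*:=1-\alpha_*\in[0,1/2)$. The exponent $\gamma_0$ is strictly decreasing in $\sigma_0$ and equals $\gamma$ at $\sigma_0=\sigma_*$. If $\alpha<\alpha_*$, then $\beta>1$ and $\sigma=d(1-\theta/2)\in(\sigma_*,d/2)$. We choose $\sigma_*<\sigma_0<\min\{\sigma,1/2\}$ and use case (b) and \eqref{eq:J}.

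If $\alpha=\alpha_*$, or if $d=1$ and $\gamma=1/2<\alpha\leq1$, then $\beta=1$ and we take $\sigma_0=\sigma$. Now $\gamma_0=\gamma$, so case (b) of \eqref{eq:I} gives $\sup_hI(h)\lesssim M^\theta$. For $\re z<0$, \eqref{eq:KSS} gives $\nu_V(z)\lesssim M|z|^{-\gamma}$, and hence $\nu_V(z)=0$ unless $|z|^\gamma\lesssim M$. As $\alpha>\gamma$, the second term of $J(V)$ is also $\lesssim M^\theta$.

For $\gamma\leq1/2$ and $\beta=1$, all larger $\alpha$ follow from these cases, because $|\lm|^\gamma\lesssim M$ by \eqref{eq:KRS}.
\end{proof}

None of the conditions in \eqref{eq:range} can be relaxed.

\begin{theorem}\label{thm2}
Let $\alpha>0$ and $\beta\in\R$. If \eqref{eq:main} holds with one constant for all $V\in L^p(\R^d)$, then $\alpha$ and $\beta$ satisfy \eqref{eq:range}.
\end{theorem}

\begin{rem}
In particular, $\sum\delta(\lm)^r\lesssim\|V\|_{L^p}^{pr/\gamma}$ holds if and only if $r\geq\max\{1,2\gamma\}$. Also, when $\alpha_*>1/2$, the Frank--Sabin threshold $\alpha_*$ is optimal and is itself admissible. The only exponents that Theorems \ref{thm1} and \ref{thm2} leave undecided have $\gamma\leq\alpha\leq1/2$.
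\end{rem}

\begin{proof}[Proof of Theorem {\rm\ref{thm2}}]
The pair $(\gamma,p)$ is excluded by \cite{BS,BPS}, which show that the quotient of the two sides of \eqref{eq:main} is unbounded for $V=\I h\chi_{|x|<1}$ as $h\to\infty$. For the other conditions let $L\to\infty$, and write again $\sigma=\beta-\alpha$ and $\theta=\alpha/\gamma$. The real potential $-\chi_{[0,L]^d}$ has $\gtrsim L^d$ eigenvalues in $[-1,-1/2]$, so $\theta\geq1$.

For $k\in\{1,d\}$ we use Proposition \ref{prop:box} below with $L_j=L$ for $j\leq k$ and $L_j=L_0$ for $j>k$. Then $\|V\|_{L^p}^p\leq L^{k+o(1)}$. The indices with $n_1\geq L^2/(2\log^2L)$ give $L^{2k+o(1)}$ eigenvalues with $\delta(\lm)\asymp1$ and $|\lm|=L^{2+o(1)}$. So \eqref{eq:main} forces $2k-2\sigma\leq k\theta$, that is, $\sigma\geq k(1-\theta/2)$.

Finally, Proposition \ref{prop:radial} gives $L^{m(1-\beta)}\leq C_mL^{d\theta}$ for every $m\in\N$. Hence $\beta\geq1$.
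\end{proof}

We turn to the accumulation rate.

\begin{theorem}\label{thm3}
Let $r_*$ be as in \eqref{eq:rstar}. For $r>0$ and open $\Omega\subset\C$ put
\[
T_{r,\Omega}(V)=\sum_{\lm\in\sigma_d(-\Delta+V)\cap\Omega}\delta(\lm)^r.
\]
\begin{enumerate}
\item[\rm(i)] $T_{r_*,\Omega}(V)<\infty$ for every $V\in L^p(\R^d)$ and every bounded $\Omega$.
\item[\rm(ii)] For all $V$ in a dense $G_\delta$ subset of $L^p(\R^d)$ we have $T_{r,\Omega}(V)=\infty$ for every $r<r_*$ and every $\Omega$ containing $0$. If $\gamma>1/2$, the same holds for every $\Omega$ that meets $[0,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $p\leq d$, claim (i) follows from Theorem \ref{thm1} with $\alpha=\beta=r_*$. For $p>d$ it is contained in \cite[Theorem 1.3]{F3}.

For (ii) it is enough to consider countably many $r<r_*$ and countably many discs $\Omega$, with centre $E_0>0$ if $\gamma>1/2$ and with centre $0$ otherwise. Each $T=T_{r,\Omega}$ is lower semicontinuous. By Baire's theorem, we only need the open sets $\{T>N\}$, $N\in\N$, to be dense.

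As in \cite{B17}, we place potentials far apart. Let $V_1,V_2\in L^p$ have compact support and $V_y=V_1+V_2(\cdot-y)$. As $|y|\to\infty$, the two off-diagonal blocks of $K_{V_y}(z)$ tend to zero in $\mathfrak S^2$, locally uniformly in $z$, because the kernel of $R(z)$ decays. So $D_{V_y}\to D_{V_1}D_{V_2}$, and Hurwitz's theorem gives
\begin{equation}\label{eq:glue}
\liminf_{|y|\to\infty}T(V_y)\geq T(V_1)+T(V_2).
\end{equation}
Hence it suffices to find potentials with arbitrarily small norm and arbitrarily large $T$; by semicontinuity they can then be cut off to have compact support. Recall that replacing $V$ by $hV(\sqrt h\,\cdot)$ multiplies the eigenvalues by $h$ and $\|V\|_{L^p}^p$ by $h^\gamma$.

If $\gamma\leq1/2$, we rescale the potential of Proposition \ref{prop:radial} with $h=L^{-(d+1)/\gamma}$. Its norm tends to zero as $L\to\infty$. Since $r<1$, we have $T\geq c_mh^rL^{m(1-r)}\to\infty$ if $m$ is large enough.

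Let $\gamma>1/2$. Since $2r<2\gamma+\min\{2\gamma,d\}$, there are $a\leq b<2\gamma$ with $a+b>2r$, where $a=1$ if $d=1$ and $1<a\leq d$ otherwise. In Proposition \ref{prop:box} take $L_1=L$ and $L_j=L^{(a-1)/(d-1)}$ for $j\geq2$. Consider the indices with
\[
1-\frac1{\log L}\leq\frac{n_1\log^2L}{L^2}\leq1,\qquad n_j\leq\frac{L_j^2}{\log^3L}\quad(j\geq2).
\]
They give $L^{2a+o(1)}$ eigenvalues with $\delta(\lm)\asymp1$ and $\lm=(1+o(1))\Lambda$, where $\Lambda=(\pi L/(2\log^2L))^2$. After rescaling with $h=E_0/\Lambda=L^{-2+o(1)}$, these eigenvalues lie in $\Omega$, and $\|V\|_{L^p}^p\leq L^{a-2\gamma+o(1)}$. By \eqref{eq:glue}, a sum of $\lceil L^{b-a}\rceil$ distant translates of this potential satisfies
\[
\|V\|_{L^p}^p\leq L^{b-2\gamma+o(1)}\to0,\qquad T(V)\geq L^{a+b-2r+o(1)}\to\infty.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:ex}
It remains to construct the two families of potentials used above. The first is built from the one-dimensional imaginary step, whose eigenvalues were analysed in \cite{BS,C}.

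\begin{prop}\label{prop:box}
There is $L_0=L_0(d)$ with the following property. Let $L_1\geq\dots\geq L_d\geq L_0$ and
\[
V(x)=\I\chi_B(x)\sum_{j=1}^d\chi_{[-L_j,L_j]}(x_j),\qquad B=\prod_{j=1}^d[-L_j\log^2L_1,\,L_j\log^2L_1].
\]
To each $\mathbf n\in\N^d$ with $1\leq n_j\leq L_j^2/\log^2L_j$ one can assign $\lm_{\mathbf n}\in\sigma_d(-\Delta+V)$ such that
\[
\Big|\lm_{\mathbf n}-\I d-\sum_{j=1}^d\Big(\frac{\pi n_j}{2L_j}\Big)^2\Big|\leq\frac12,
\]
and no eigenvalue is used more often than its algebraic multiplicity.
\end{prop}

\begin{rem}
Up to logarithms, the number of these eigenvalues is $|B|^2$, whatever the shape of the box. This explains the square in \eqref{eq:corner}. Without the factor $\chi_B$ the variables separate, but the potential does not decay for $d\geq2$. The cutoff is not a small perturbation. It preserves the eigenvalues because it only adds absorption, and does so where the eigenfunctions are small.
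\end{rem}

We need precise information on $A=-\rd^2/\rd x^2-\I\chi_{|x|>L}$ in $L^2(\R)$. The operators $\e^{-\I tA}$, $t\geq0$, are contractions, and the spectrum of $A$ in $\im z>-1$ is discrete. Let $\Sigma$ be the set of eigenvalues with $\im\lm>-2/5$, let $P_\lm$ be their Riesz projections, and put $Q=1-\sum_{\lm\in\Sigma}P_\lm$. Below, $C$ denotes constants depending at most on $d$, and $O(L_1^{-\infty})$ means $O(L_1^{-N})$ for every $N$.

\begin{lemma}\label{lem:1d}
Let $L$ be sufficiently large, $L_1\geq L$ and $X=\chi_{|x|>L\log^2L_1}$.
\begin{enumerate}
\item[\rm(i)] $\Sigma$ contains distinct points $\lm_n=(\pi n/(2L))^2+O(1/\log L)$ for $1\leq n\leq L^2/\log^2L$.
\item[\rm(ii)] $\#\Sigma\leq L^C$, each $\lm\in\Sigma$ is semisimple with $\|P_\lm\|\leq L^C$, and $\|\e^{-\I tA}Q\|\leq L^C\e^{-t/4}$.
\item[\rm(iii)] $\|X(1-Q)\|=O(L_1^{-\infty})$ and $\int_0^\infty\e^{t/2}\|X\e^{-\I tA}Qf\|^2\,\rd t\leq C\|f\|^2$.
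\end{enumerate}
\end{lemma}

\begin{proof}
Write $z=\kappa^2$, with $\kappa$ in the star-shaped domain $\mathcal D=\{\im\kappa^2>-1/2\}$, and $k=\sqrt{\kappa^2+\I}$ with $\im k>0$. Then $|k|^2\geq\max\{1/2,|\kappa|^2-1\}$ and $\im k\geq1/(4|k|)$. Define the odd functions
\[
w(\kappa)=\int_0^\kappa\frac{\rd s}{\sqrt{s^2+\I}},\qquad\Theta(\kappa)=2L\kappa+2\I w(\kappa).
\]
Then $\e^{\pm w}=\e^{-\I\pi/4}(k\pm\kappa)$, $|\Theta'-2L|\leq3$, and $|w|\leq C_0\log L$ for $|\kappa|\leq4L$. The function $u(x)=\sin(\kappa(L-x)+\I w)$ satisfies $u'(L)=\I ku(L)$. So $u(x)$ and $u(-x)$ are the restrictions to $[-L,L]$ of solutions of $Au=zu$ that decay at $+\infty$ and $-\infty$ respectively. Their Wronskian is $\kappa\sin\Theta$.

By Rouch\'e's theorem, for $n$ as in (i) the equation $\Theta(\kappa)=\pi n$ has a root in the disc $|\kappa-\pi n/(2L)|\leq2C_0(\log L)/L$. On this disc $\kappa^2=(\pi n/(2L))^2+O(1/\log L)$; in particular, it lies in $\mathcal D$. Since $\Theta$ is odd, the roots are non-zero and have distinct squares. This proves (i).

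Let $G(z)=(A-z)^{-1}$, $G_0(z)=(-\rd^2/\rd x^2-\I-z)^{-1}$ and $\chi=\chi_{[-L,L]}$. Then $\|G_0\|\leq2$ and
\begin{equation}\label{eq:resid}
G=G_0-\I G_0\chi G=G_0-\I G_0\chi G_0-G_0\chi G\chi G_0.
\end{equation}
Let $Z=\{\kappa^2:|\kappa|\leq4L,\ \im\kappa^2\geq-9/20,\ \Theta(\kappa)\in\pi\Z\}$, and note that $0\in Z$. We claim that $\#Z\leq L^C$ and
\begin{equation}\label{eq:Gbound}
\|G(z)\|\leq L^C\big(1+\dist(z,Z)^{-1}\big),\qquad\im z\geq-2/5.
\end{equation}
If $|\kappa|\leq4L$ and $\im\kappa^2\geq-9/20$, the disc of radius $L^{-2}$ around $\kappa$ lies in $\mathcal D$. On it, $\Theta$ multiplies distances by a factor between $L$ and $3L$, and its image contains the disc of radius $1/L$ around $\Theta(\kappa)$. So the roots defining $Z$ are $L^{-2}$-separated, and $\#Z\leq L^C$.

If $|k|\geq2L$, then $\|\chi G_0\chi\|\leq L/|k|\leq1/2$, and a Neumann series gives $\|G\|\leq10$. If $|k|\leq2L$, then $|\kappa|\leq3L$, and for $-L\leq x\leq y\leq L$ the symmetric kernel of $G$ satisfies
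\[
|G(x,y)|=\Big|\frac{u(-x)u(y)}{\kappa\sin\Theta}\Big|\leq\frac{\e^{|\im\Theta|+4|w|}}{|\kappa\sin\Theta|}\leq\frac{L^C}{|\kappa|\min\{1,\dist(\Theta,\pi\Z)\}}.
\]
The last denominator is at least $L^{-3}\min\{1,\dist(z,Z)\}$. Indeed, for $|\kappa|\leq L^{-2}$ it equals $|\kappa\Theta|\geq L|z|$. For the other $\kappa$ we use that $\dist(\Theta,\pi\Z)<1/L$ implies $\dist(z,Z)\leq7\dist(\Theta,\pi\Z)$. Now \eqref{eq:resid} gives \eqref{eq:Gbound}.

For $|k|\leq2L$ we have $\im k\geq1/(8L)$, so the explicit kernel of $G_0$ shows that $\|XG_0\chi\|=O(L_1^{-\infty})$. With \eqref{eq:resid} and \eqref{eq:Gbound} we obtain
\begin{equation}\label{eq:XG}
\|XG(z)\|\leq10+O(L_1^{-\infty})\big(1+\dist(z,Z)^{-1}\big),\qquad\im z\geq-2/5.
\end{equation}
By \eqref{eq:Gbound} and \eqref{eq:XG}, $\Sigma\subset Z$, the poles are simple, $\|P_\lm\|\leq L^C$ and $\|XP_\lm\|=O(L_1^{-\infty})$. The function $G(z)Q=G(z)-\sum_{\lm\in\Sigma}(\lm-z)^{-1}P_\lm$ is holomorphic for $\im z>-2/5$. We apply the mean value property on discs of radius $1/8$, using that $1/|z|$ is locally integrable, and find
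\[
\|G(z)Q\|\leq L^C,\qquad\|XG(z)Q\|\leq C,\qquad\im z\geq-1/4.
\]
For $Y\in\{1,X\}$ we have $YG(z)Qf=(YQ-\I YG(z)Q)\,G(z+\I)f$. Since $G(z+\I)f=\I\int_0^\infty\e^{\I tz-t}\e^{-\I tA}f\,\rd t$, the last factor has norm at most $C\|f\|$ in the Hardy space $H^2$ of the half-plane $\im z>-1/4$. By the Paley--Wiener theorem, $\int_0^\infty\e^{t/2}\|Y\e^{-\I tA}Qf\|^2\,\rd t$ is therefore at most $C\|f\|^2$ for $Y=X$ and at most $L^C\|f\|^2$ for $Y=1$. The first bound completes (iii). The second completes (ii), because $\|\e^{-\I tA}Qf\|$ is non-increasing in $t$.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:box}}]
Let $A_j,Q_j,X_j,\Sigma_j$ be the objects of Lemma \ref{lem:1d} for $L=L_j$, acting in the variable $x_j$. Put
\[
a=\sum_j\chi_{|x_j|>L_j},\qquad b=\sqrt{d-a}\,(1-\chi_B),\qquad H_s=-\Delta-\I a-\I sb^2.
\]
Then $H_0=\sum_jA_j$ and $H_1=-\Delta+V-\I d$. Let $\mathcal G(z)=(H_0-z)^{-1}$ and $\mathcal E=\Sigma_1+\dots+\Sigma_d$, so that $\#\mathcal E\leq L_1^C$.

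The finite rank projection $P=\prod_j(1-Q_j)$ commutes with $\e^{-\I tH_0}=\prod_j\e^{-\I tA_j}$. By Lemma \ref{lem:1d}(ii), $\|\e^{-\I tH_0}(1-P)\|\leq L_1^C\e^{-t/4}$, and $H_0P$ is diagonalised by products of the projections $P_\lm$. So the spectrum of $H_0$ in $\im z>-1/4$ consists of eigenvalues of finite multiplicity in $\mathcal E$, and
\begin{equation}\label{eq:calG}
\|\mathcal G(z)\|\leq L_1^C\big(1+\dist(z,\mathcal E)^{-1}\big),\qquad\im z\geq-1/8.
\end{equation}

Since $b$ vanishes on $B$, we can write $b=\sum_jb_jX_j$ with $0\leq b_j\leq\sqrt d$. Then
\begin{equation}\label{eq:split}
b\,\mathcal G(z)b=F(z)+\sum_jb_jX_j(1-Q_j)\mathcal G(z)b,
\end{equation}
where
\[
F(z)=\I\sum_jb_j\int_0^\infty\e^{\I tz}X_jQ_j\e^{-\I tH_0}b\,\rd t.
\]
In the $j$-th term the evolution in the other variables is contractive. So Lemma \ref{lem:1d}(iii) and the Cauchy--Schwarz inequality show that $F$ is holomorphic for $\im z>-1/8$, with $\|F(z)\|\leq C$. The identity \eqref{eq:split}, which is clear for $\im z>0$, extends to this half-plane by analytic continuation. By Cauchy's estimate there is $\eta\in(0,1/16]$, depending only on $d$, such that
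\[
\|F(z)-F(z+2\I\eta)\|\leq1/4,\qquad\im z\geq-\eta.
\]

Let $\rho=\eta/(8\#\mathcal E)$, and suppose that $\im z\geq-\eta$ and $\dist(z,\mathcal E)\geq\rho$. At $z'=z+2\I\eta$ we have $\|\mathcal G(z')\|\leq1/\eta$ and $\re(-\I\mathcal G(z'))\geq0$, because $\re(\I(H_0-z'))\geq\eta$. By \eqref{eq:calG} and Lemma \ref{lem:1d}(iii), the last sum in \eqref{eq:split} is $O(L_1^{-\infty})$ at both $z$ and $z'$. Hence $\|b\,\mathcal G(z)b-b\,\mathcal G(z')b\|\leq1/2$ if $L_0$ is large, and so
\[
\re\big(1-\I s\,b\,\mathcal G(z)b\big)\geq1/2,\qquad0\leq s\leq1.
\]
Thus $1-\I s\,b\,\mathcal G(z)b$ is invertible, and $z$ lies in the resolvent set of every $H_s$.

Consider the union of the open discs of radius $\rho$ around the points of $\mathcal E$. Its components have diameter at most $\eta/4$. If a component meets $\{\im z\geq-\eta/2\}$, its boundary lies in the resolvent set of $H_s$ for all $s\in[0,1]$. So $H_0$ and $H_1$ have the same number of eigenvalues in it. By Lemma \ref{lem:1d}(i), for large $L_0$ each $\mathbf n$ gives an eigenvalue of $H_0$ within $\eta/2$ of $\sum_j(\pi n_j/(2L_j))^2$, and the corresponding product eigenfunctions are linearly independent. The proposition follows.
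\end{proof}

The second family shows that the power of $\delta(\lm)$ can never be less than $1$. A smooth amplifying core makes the regular solution almost purely outgoing. Two very weak reflectors, far apart from each other, then create many eigenvalues.

\begin{prop}\label{prop:radial}
Let $m\in\N$. For all large $L$ there is a radial potential with $\|V\|_{L^p}^p\lesssim L^d$ that has $\gtrsim L^m$ eigenvalues with $|\lm|\asymp1$ and $\delta(\lm)\asymp L^{-m}$.
\end{prop}

\begin{proof}
Constants may depend on $m$. Let $\ell=L^m$, $\eps=\ell^{-d}$ and $c_d=(d-1)(d-3)/4$. Fix a smooth $\zeta:\R\to[0,1]$ that equals $1$ on $(-\infty,1/2]$ and $0$ on $[1,\infty)$. With $r=|x|$, put $V=U(r)-c_dr^{-2}\chi_{r>1}$, where
\[
U(r)=\I\zeta(r/L)+\eps\chi_{[L,L+1]}(r)-\e\,\eps\chi_{[L+\ell,L+\ell+1]}(r).
\]
The norm bound holds because $p\geq1$ and $p>d/2$. For $1\leq\re k\leq2$ and $|\im k|\leq1/\ell$, let $\varphi$ be the regular radial solution of $(-\Delta+V)\varphi=k^2\varphi$ with $\varphi(0)=1$. Then $u=r^{(d-1)/2}\varphi$ solves $u''=(U-k^2)u$ for $r>1$.

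On $[1,L/2]$ we have $u=a_+\e^{\I\kappa r}+a_-\e^{-\I\kappa r}$, where $\kappa=\sqrt{k^2-\I}$ (principal branch) has $\im\kappa\leq-c<0$. The coefficients $a_\pm(k)$ are continuous and independent of $L$. For $k\in[1,2]$ we have $a_+(k)\neq0$, since otherwise the selfadjoint operator $-\Delta-c_dr^{-2}\chi_{r>1}$ would have the eigenvalue $k^2-\I$. Hence $y=u'/u$ satisfies $y(L/2)=\I\kappa+O(\e^{-cL})$, uniformly in $k$.

On $[L/2,L]$ we compare $y$ with the WKB approximation to the equation $y'+y^2=U-k^2$. With $N=2md$, it is $Y(r)=\sum_{j=0}^NL^{-j}y_j(r/L)$, where
\[
y_0=\I\sqrt{k^2-\I\zeta},\qquad y_j=-\frac1{2y_0}\Big(y_{j-1}'+\sum_{l=1}^{j-1}y_ly_{j-l}\Big).
\]
We have $Y(L/2)=\I\kappa$ and $Y(L)=\I k$, and $\re Y\geq-C/L$ because $\zeta\geq0$. The difference $v=y-Y$ solves $v'=-2Yv-v^2+O(L^{-N-1})$. As long as $|v|\leq1/L$, Gronwall's inequality gives $v=O(L^{-N})$, so this bound holds on the whole interval. In particular $u(L)\neq0$ and $u'(L)/u(L)=\I k+O(\eps^2)$.

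Normalise $u$ so that $u(L)=\e^{\I kL}$. On $[L,L+\ell+1]$ the functions $\e^{\pm\I kr}$ are bounded and $\int|U|=O(\eps)$, so the Volterra equation gives $u=\e^{\I kr}+O(\eps)$ there. The function $\e^{\I kr}(u'-\I ku)$ has derivative $\e^{\I kr}Uu$. Its constant value for $r\geq L+\ell+1$ is holomorphic in $k$ and equals
\[
\int_L^\infty U(r)\e^{2\I kr}\,\rd r+O(\eps^2)=\eps\,\e^{\I k(2L+1)}\frac{\sin k}{k}\Big(1-\e^{1+2\I k\ell}+O(\eps)\Big).
\]
By Rouch\'e's theorem it has a zero in each disc $|k-(2\pi n+\I)/(2\ell)|<1/(4\ell)$, $n\in\N$, whose closure lies in $1<\re k<2$. At such a zero $u$ is a multiple of $\e^{\I kr}$ for large $r$, and $\im k\asymp1/\ell$. So $k^2$ is an eigenvalue with the stated properties, and there are $\gtrsim\ell$ of them.
\end{proof}

\end{document}
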